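\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Step flow at a crystal facet]{The continuum limit of step flow\\ at a crystal facet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary condition that the motion of atomic steps imposes at the edge of a facet, for an axisymmetric crystal which relaxes by surface diffusion.

To this end, we let the step height go to zero in the Burton--Cabrera--Frank system, for all times and through all the collapses of the top step. Every limit point solves the expected fourth order equation where the surface is sloped. The height $H$ and the radius $R$ of the top facet are tied to the chemical potential $\mu$ by the law $H'\le0$, $R\mu(R)\ge1$, $H'\,(R\mu(R)-1)=0$, which needs no input from the discrete dynamics.

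As a consequence, the limit is never the $H^{-1}$ gradient flow of the surface energy. We also prove short time convergence of the whole family for well prepared data with a pinned facet, and uniqueness of regular solutions with a descending facet.
\end{abstract}
\maketitle

\section{Introduction}

Below the roughening temperature, the surface of a crystal consists of flat terraces separated by steps of atomic height. Atoms detach from a step, diffuse along a terrace and attach to another step, and in this way a mound of material slowly flattens. On a large scale, the mound shows a sloped side and a flat top, which is called a facet. The facet loses height when the uppermost step shrinks to a point and disappears.

This relaxation has two classical descriptions. The first one, which goes back to Burton, Cabrera and Frank~\cite{bcf}, is a system of ordinary differential equations for the steps. The second one is a fourth order partial differential equation for the height. Formal expansions lead from the first to the second wherever the surface is sloped. They say nothing on a facet, where the steps are far apart and move fast, and so one boundary condition is missing at the edge of the facet. Which condition the steps select has been debated since the 1990s. Our aim is to answer this question for axisymmetric surfaces.
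\medskip

We use the model of Israeli and Kandel~\cite{ik1,ik2}, in the variational form of~\cite{mfas}, for a finite stack of steps on a substrate, as in~\cite{frm}. There are $N$ concentric circular steps of height $a>0$ and radii $0<r_1<\dots<r_N$. In suitable units, their energy is
\begin{equation}\label{Ea}
E_a:=a\sum_{i=1}^N r_i+\frac{ga^3}{3}\sum_{i=1}^{N-1}U(r_i,r_{i+1}),
\qquad U(r,s):=\frac{2rs}{(r+s)(s-r)^2}.
\end{equation}
The first sum is the line tension and the second one is the repulsion between neighboring steps, whose strength $g>0$ is fixed. The chemical potential of the $i$th step, the resistance of the $i$th terrace and the outward flux across this terrace are
\[
\mu_i:=\frac1{ar_i}\frac{\partial E_a}{\partial r_i},\qquad
\ell_i:=\log\frac{r_{i+1}}{r_i}+a\Big(\frac{q_1}{r_i}+\frac{q_2}{r_{i+1}}\Big),\qquad
F_i:=\frac{\mu_i-\mu_{i+1}}{\ell_i},
\]
with $F_0=F_N:=0$. The constants $q_1,q_2\ge0$ measure the resistance to attachment on the two sides of a step. We set $q:=q_1+q_2$, and $q=0$ is known as the diffusion limited case. The steps move according to
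\begin{equation}\label{ode}
a\,r_i\,\dot r_i=F_{i-1}-F_i,\qquad i=1,\dots,N.
\end{equation}
Steps which reach the origin are removed, the others are relabeled, and the evolution continues. The height of the surface is
\[
h_a(t,r):=a\,\#\{i:\ r_i(t)>r\}.
\]

As $a\to0$, the energy formally becomes
\[
E(h):=\int_0^\infty\Big(|h_r|+\frac g3|h_r|^3\Big)\,r\,dr,
\]
and, where $\nabla h\ne0$, system~\eqref{ode} formally becomes
\begin{equation}\label{pde}
h_t=\operatorname{div}\frac{\nabla\mu}{1+q|\nabla h|},\qquad
\mu=-\operatorname{div}\Big(\frac{\nabla h}{|\nabla h|}+g|\nabla h|\nabla h\Big).
\end{equation}
On the initial data we assume that
\begin{equation}\label{data}
\begin{cases}
h_a(0,\cdot)\to h_0\text{ uniformly on }[0,\infty)\text{ as }a\to0,\\
h_0\text{ is continuous, }h_0\not\equiv0\text{ and }E(h_0)<\infty,\\
aN+E_a+a\sum_i r_i^2\le C_0\text{ at }t=0.
\end{cases}
\end{equation}
For instance, $h_0$ can be any nonzero nonincreasing Lipschitz function with bounded support, with the steps placed on equally spaced level lines.
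\medskip

The standard way to complete~\eqref{pde} is due to Spohn~\cite{spohn}. For $q=0$ it amounts to taking the $H^{-1}$ gradient flow of the convex functional $E$, see~\cite{kashima,gk}. On a top facet of height $H(t)$ and radius $R(t)$, this flow obeys the so-called natural boundary condition
\begin{equation}\label{natural}
R\,\mu(R)=2+\frac{H'R^3}{8}.
\end{equation}
Whether the gradient flow is correct in the presence of facets was raised as an open issue by Kohn~\cite{kohn}, and simulations speak against it.

For a decaying cone, Israeli and Kandel~\cite{ik1,ik2} found a one parameter family of self-similar continuum solutions, and they located the one chosen by the steps by numerical experiment. Margetis, Fok, Aziz and Stone~\cite{mfas} replaced the natural condition with one that involves the collapse times of the top steps. This reproduces the simulations, but the collapse times have to be taken from the discrete system itself. See also~\cite{frm,snm}, and~\cite{nm} for second order models.

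On the rigorous side, Gao, Liu and Lu~\cite{gll} proved the convergence of a step model to smooth solutions without facets. Al Hajj Shehadeh, Kohn and Weare~\cite{akw} analyzed a train of straight steps between two facets, in which no step disappears. To our knowledge, no continuum limit of a surface diffusion step model has been established with a facet that moves by step collapse.

We now state our results.

\subsection{The limit equation}

We first show that limits exist and solve~\eqref{pde}. We write
\[
X:=L^2\big((0,\infty),dr/r\big)\qquad\text{and}\qquad m:=-h_r .
\]

\begin{thm}\label{thmlimit}
Assume~\eqref{data}. Then the step flow exists for all $t\ge0$, and every sequence $a\to0$ has a subsequence along which $h_a\to h$ uniformly on $[0,T]\times[0,\infty)$ for every $T>0$. Any such limit $h$ is continuous and nonincreasing in $r$, the volume $\int_0^\infty h\,r\,dr$ is constant, and $H(t):=h(t,0)$ is nonincreasing. There exists $F\in L^2((0,\infty);X)$ such that
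\begin{equation}\label{cont}
V(t,r):=\int_0^r\big(h(t,s)-h_0(s)\big)\,s\,ds=-\int_0^tF(\tau,r)\,d\tau .
\end{equation}
For a.e.\ $t$ we have $h(t,\cdot)\in C^1([0,\infty))$, and there exists $\mu(t,\cdot)\in H^1_{\rm loc}(0,\infty)$ such that
\begin{align}
r\mu_r&=-(1+qm)F&&\text{a.e.\ in }(0,\infty),\label{fick}\\
r\mu&=1+g\,(rm^2)_r&&\text{in }\{m>0\}.\label{gt}
\end{align}
\end{thm}

\subsection{The law of the facets}

By a \emph{facet} at time $t$ we mean a maximal open subinterval of $(0,\infty)$ on which $h(t,\cdot)$ is constant. Besides the top one, there may be annular facets and an unbounded one. Our main result is the following.

\begin{thm}\label{thmfacet}
Let $h$ be any limit given by Theorem~\ref{thmlimit}. Then, for a.e.\ $t$:
\begin{itemize}
\item[(i)] There is a facet of the form $(0,R(t))$. On it
\begin{equation}\label{parabola}
\mu(r)=\mu(R)+\frac{H'}4\,(r^2-R^2),
\end{equation}
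and we have
\begin{equation}\label{law}
-\frac3{R^3}\le H'\le0,\qquad R\,\mu(R)\ge1,\qquad H'\,\big(R\,\mu(R)-1\big)=0 .
\end{equation}
\item[(ii)] On any facet $(\alpha,\beta)$ with $0<\alpha<\beta<\infty$, the vertical velocity $v:=-F_r/r$ is constant. We have $\alpha\mu(\alpha)\le1\le\beta\mu(\beta)$, and
\[
v<0\ \Longrightarrow\ \beta\mu(\beta)=1,\qquad\quad v>0\ \Longrightarrow\ \alpha\mu(\alpha)=1 .
\]
\item[(iii)] On an unbounded facet, $\mu$ is constant.
\end{itemize}
\end{thm}

Thus the top facet is either \emph{pinned}, and then the missing condition is $H'=0$, or it \emph{descends}, and then the missing condition is $R\mu(R)=1$. The law does not depend on $g$, $q_1$, $q_2$, and it involves no collapse times.

The meaning of~\eqref{law} is simple. An isolated step of radius $r$ has chemical potential $1/r$, and it grows if its surroundings have a higher one. Hence, when $\mu(R)>1/R$, a step which leaves the edge is sent back. This is the critical radius of nucleation theory, whose role as a barrier to the peeling of a facet is known from the study of metastable crystal shapes by Uwaha and Nozi\`eres~\cite{un}, see also~\cite{thurmer}. What we prove is that this barrier gives the exact boundary condition for the evolution, also far from equilibrium.

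The difficulty is that there can be of the order of $1/a$ collapses per unit time, that $\mu_1$ blows up at each of them, and that steps may cross the facet in bunches. We do not follow individual steps. Instead, we describe the limits of all configurations with bounded dissipation, and we extract from this description a few \emph{linear} inequalities for $\mu$, which survive averaging in time.

The law can be read off the shape of the crystal. The familiar exponent $3/2$ at the edge of a facet occurs only when the facet is at rest:

\begin{cor}\label{coredge}
For a.e.\ $t$, the following holds as $r\searrow R(t)$. If $R\mu(R)>1$, then
\[
H-h=\Big(\frac23+o(1)\Big)\sqrt{\frac{R\mu(R)-1}{gR}}\;(r-R)^{3/2}.
\]
If $R\mu(R)=1$, and in particular if $H'<0$, then $H-h=o\big((r-R)^{7/4}\big)$.
\end{cor}

\subsection{Flattening and comparison with the gradient flow}

The functional $\mathcal E(V):=E(h_0+V_r/r)$ is convex and lower semicontinuous on $X$, and $\|V\|_X$ is a multiple of the $\dot H^{-1}(\mathbb R^2)$ norm of $V_r/r$. By~\cite[Theorem~3.2]{brezis}, the problem $V_t\in-\partial\mathcal E(V)$, $V(0)=0$ has a unique solution, and this solution is Lipschitz continuous on $[\tau,\infty)$ for every $\tau>0$. We call $h^{\rm gf}:=h_0+V_r/r$ the gradient flow issuing from $h_0$.

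\begin{thm}\label{thmgf}
Let $h$ be any limit given by Theorem~\ref{thmlimit}. Then $H(t)\to0$ as $t\to\infty$. If $q=0$ and $h=h^{\rm gf}$ on $[0,T]$, then $H$ is constant on $[0,T]$.

In particular, for $q=0$ there are no data satisfying~\eqref{data} for which the step flow converges to the gradient flow for all times.
\end{thm}

\subsection{Uniqueness in the two regimes}

We do not prove that the problem in Theorems~\ref{thmlimit} and~\ref{thmfacet} has only one weak solution. Therefore, in general, the convergence holds along subsequences. In the diffusion limited case, however, we can show in each regime that no further boundary condition is needed. We denote the dissipation by
\[
D_a:=\sum_{i=1}^{N-1}\ell_iF_i^2 .
\]

\begin{thm}\label{thmpinned}
Let $q=0$, and assume~\eqref{data} and $\sup_aD_a(0)<\infty$. Suppose that $\{h_0'<0\}$ is a bounded interval $(R_0,B_0)$, that $r_1(0)\to R_0$ and $r_N(0)\to B_0$, and that $(h_0')^2$ has a positive right derivative at $R_0$ and a negative left derivative at $B_0$.

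Then there exists $T>0$ such that, for small $a$, no step collapses in $[0,T]$, and the whole family $h_a$ converges uniformly on $[0,T]\times[0,\infty)$.
\end{thm}

Data of this kind are constructed in Remark~\ref{remdata}.

For a descending facet, condition~\eqref{law} says that $(m^2)_r=0$ at the edge, so one expects the slope to vanish linearly. We say that $(h,F,\mu)$ is a \emph{regular solution} on $[0,T]$ if it has the properties listed in Theorems~\ref{thmlimit} and~\ref{thmfacet} (without necessarily being a limit of step flows) and, in addition:
\begin{itemize}
\item $\{m(t,\cdot)>0\}=(R(t),B(t))$, with $R\in C^1([0,T])$ positive and $B\in C([0,T])$;
\item $\mu$ and $\mu_r$ are continuous on $[0,T]\times(0,\infty)$, with $R\mu(R)=1$ and $B\mu(B)<1$;
\item $m$, $m_r$, $m_{rr}$ extend continuously to $\{R(t)\le r<B(t)\}$, and $m_r(t,R(t))>0$.
\end{itemize}

\begin{thm}\label{thmunique}
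Let $q=0$. Then two regular solutions with the same initial datum coincide.
\end{thm}

This is a uniqueness statement only. We do not address the existence of regular solutions.
\medskip

The paper proceeds as follows. Section~\ref{secprel} contains the basic estimates and the analysis of configurations with bounded dissipation. We prove Theorem~\ref{thmlimit} in Section~\ref{seclimit}, Theorem~\ref{thmfacet} and Corollary~\ref{coredge} in Section~\ref{secfacet}, Theorem~\ref{thmgf} in Section~\ref{secgf}, and Theorems~\ref{thmpinned} and~\ref{thmunique} in Section~\ref{secuniq}. A discrete estimate is deferred to the Appendix.

\section{Preliminary results}\label{secprel}

We denote by $c$ and $C$ positive constants independent of $a$. Given a configuration, we set
\[
m_i:=\frac a{r_{i+1}-r_i},\qquad \delta_i:=\frac{r_{i+1}-r_i}{r_i}=\frac a{r_im_i},\qquad w_i:=r_i\mu_i-1 .
\]
The functions $m_a$ and $F_a$ are equal to $m_i$ and $F_i$ on $[r_i,r_{i+1})$, and vanish outside $[r_1,r_N)$. The function $\mu_a$ takes the value $\mu_i$ at $r_i$, is affine in $\log r$ on each $[r_i,r_{i+1}]$, and is constant on $(0,r_1]$ and on $[r_N,\infty)$. In the continuum we write
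\[
w:=r\mu-1\qquad\text{and}\qquad P:=g\,r\,m^2,
\]
so that~\eqref{gt} reads $P_r=w$.

\subsection{Existence and compactness}

\begin{lem}\label{lemexist}
The step flow exists for all $t\ge0$, it preserves $\sum_ir_i^2$, and
\begin{equation}\label{energy}
E_a(t)+\int_0^tD_a\,d\tau\le E_a(0),\qquad \|F_a\|_X^2\le D_a .
\end{equation}
Moreover,
\begin{equation}\label{conta}
\int_0^r\big(h_a(t,s)-h_a(0,s)\big)\,s\,ds=-\int_0^tF_a(\tau,r)\,d\tau\quad\text{for a.e.\ }r.
\end{equation}
\end{lem}

\begin{proof}
Summation by parts in~\eqref{ode} gives $\dot E_a=-D_a$ and the conservation of $\sum_i r_i^2$. Let $[0,\tau)$ be a maximal interval of existence, with $\tau<\infty$. The radii are bounded and $U(r_i,r_{i+1})\ge1/(r_i\delta_i^2)$. Hence, for fixed $a$, the $\delta_i$ and the $\ell_i$ stay away from zero. It follows that $F_i\in L^2(0,\tau)$, so each $r_i$ has a limit as $t\to\tau$, and the positive limits are distinct. By maximality, some limits vanish. Removing those steps does not increase the energy and leaves at least one step. This can happen only finitely many times.

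Finally, $\int_0^rh_a\,s\,ds=\frac a2\sum_j\min\{r_j,r\}^2$. By~\eqref{ode}, its time derivative is $-F_i$ when $r_i<r<r_{i+1}$, and it is zero when $r<r_1$ or $r>r_N$. This gives~\eqref{conta}.
\end{proof}

\begin{lem}\label{lemcompact}
Assume~\eqref{data}. Along a subsequence, $h_a\to h$ locally uniformly in $[0,\infty)\times(0,\infty)$ and $F_a\rightharpoonup F$ in $L^2((0,\infty);X)$. The limit satisfies~\eqref{cont} and has constant volume. It extends continuously to $r=0$, with
\begin{equation}\label{holder}
h(t,0)-h(t,r)\le Cr^{1/3},\qquad h(t,r)\le Cr^{-2}.
\end{equation}
In particular, $h(t,\cdot)$ is never constant.
\end{lem}

\begin{proof}
Since $U(r,s)\ge r/(s-r)^2$, H\"older's inequality gives, for $i<j$,
\[
a(j-i)\le\Big(\sum_{k=i}^{j-1}\frac{a^3}{(r_{k+1}-r_k)^2}\Big)^{1/3}(r_j-r_i)^{2/3}\le Cr_i^{-1/3}(r_j-r_i)^{2/3}.
\]
Therefore, for $0<r<s$,
\begin{equation}\label{modulus}
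0\le h_a(t,r)-h_a(t,s)\le a+Cr^{-1/3}(s-r)^{2/3}.
\end{equation}
Also, $h_a\le C_0\min\{1,r^{-2}\}$. By~\eqref{energy} and~\eqref{conta}, for each $\varphi\in C^1_c(0,\infty)$ the functions $t\mapsto\int h_a\varphi\,r\,dr$ are bounded in $C^{1/2}$. Taking mollifiers for $\varphi$ and using~\eqref{modulus}, we see that the $h_a$ are locally equicontinuous up to an error $O(a)$. The convergence and~\eqref{cont} follow. Summing~\eqref{modulus} over dyadic intervals, in the limit, we obtain~\eqref{holder}.

The function $V(t,\cdot)$ belongs to $X$ and has a finite limit at infinity. This limit must be zero, so the volume is constant, and it is positive because $h_0\not\equiv0$.
\end{proof}

\subsection{The balance of forces}

By definition, $aw_i$ is the derivative with respect to $r_i$ of the second sum in~\eqref{Ea}, including its prefactor. We have
\[
U_r=U\Big(\frac2{s-r}+\frac{s}{r(r+s)}\Big),\qquad U_s=U\Big(-\frac2{s-r}+\frac{r}{s(r+s)}\Big).
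\]
Hence, for every Lipschitz function $\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{inner}
\Big|a\sum_iw_i\,\varphi(r_i)\Big|\le3\operatorname{Lip}(\varphi)\,E_a .
\end{equation}
We define the pressure on the $i$th terrace by
\[
Q_i:=\frac{ga^3}3\sqrt{r_i}\;U_r(r_i,r_{i+1}),\qquad Q_0=Q_N:=0 .
\]
With $x_i:=1+\delta_i$, a direct computation gives
\begin{equation}\label{Qexact}
Q_i=\frac{2g}3\,r_i^{3/2}m_i^3\,\psi(x_i),\qquad a\sqrt{r_i}\,w_i=Q_i-\theta(x_{i-1})\,Q_{i-1},
\end{equation}
where the last term is absent for $i=1$, and
\[
\psi(x):=1+\frac{x^3-1}{(1+x)^2},\qquad \theta(x):=\frac{2x^2+x+1}{\sqrt x\,(x^2+x+2)} .
\]
For $x\ge1$ we have $1\le\psi(x)\le x$. The function $\theta$ is bounded, with $\theta(1)=1$ and $\theta'(1)=0$, so that $|\theta(x)-1|\,\psi(x)\le C(x-1)^2$. Since $m_i\delta_i=a/r_i$, we conclude that
\begin{equation}\label{Qrec}
\big|Q_i-Q_{i-1}-a\sqrt{r_i}\,w_i\big|\le\frac{Ca^2}{r_1}\,Q_{i-1}^{1/3},\qquad i=1,\dots,N.
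\end{equation}
We also note that $w_1\ge0$, that is, $\mu_1\ge1/r_1$.

\subsection{Configurations with bounded dissipation}

Time plays no role in the next result.

\begin{prop}\label{propstatic}
Consider a sequence of configurations with $a\to0$ and $aN+E_a+D_a\le C$. Suppose that $F_a\rightharpoonup F$ in $X$ and that $h_a\to h$ locally uniformly in $(0,\infty)$, with $h$ continuous and not constant. Then:
\begin{itemize}
\item[(i)] $r_1\ge c$, $h\in C^1$, and $m_a\to m$ and $\mu_a\to\mu$ locally uniformly, where $\mu\in H^1_{\rm loc}(0,\infty)$ satisfies~\eqref{fick} and~\eqref{gt}. The functions $h$ and $\mu$ are constant near $0$, and $P$ is locally Lipschitz, with
\begin{equation}\label{Pprime}
P_r=w\,\mathbf 1_{\{m>0\}}\quad\text{a.e.}
\end{equation}
\item[(ii)] If $\rho$ lies in a facet of $h$ and $w(\rho)\ne0$, then a fixed neighborhood of $\rho$ contains no step for small $a$. In particular, $\mu$ is affine in $\log r$ near $\rho$.
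\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: bounds.} By the Cauchy--Schwarz inequality, for $i<j$,
\begin{equation}\label{osc}
|\mu_i-\mu_j|^2\le D_a\sum_{k=i}^{j-1}\ell_k\le C\Big(\log\frac{r_j}{r_i}+\frac1{r_i}\Big).
\end{equation}
Take $\varphi\in C^1_c(0,\infty)$, nonnegative and equal to $1$ on an interval where $h$ is not constant. Then $a\sum r_i\varphi(r_i)\ge c$, while $a\sum r_i\varphi(r_i)\mu_i$ is bounded by~\eqref{inner}. In view of~\eqref{osc}, the $\mu_j$ with $r_j\in\operatorname{supp}\varphi$ are bounded. Using~\eqref{osc} again,
\[
\frac1{r_1}\le\mu_1\le C+C\Big(|\log r_1|+\frac1{r_1}\Big)^{1/2},
\]
and so $r_1\ge c$.

We now fix $L$ and consider the indices with $r_i\le L$. By~\eqref{osc}, the $w_i$ are bounded. By~\eqref{Qrec}, $Q_i\le(1+Ca^2)Q_{i-1}+Ca$. Since $aN\le C$, the $Q_i$ are bounded, and then so are the $m_i$. Thus~\eqref{Qexact} and~\eqref{Qrec} yield
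\begin{equation}\label{Qapprox}
Q_i-Q_{i-1}=a\sqrt{r_i}\,w_i+O(a^2),\qquad Q_i=\frac{2g}3\,r_i^{3/2}m_i^3+O(am_i^2).
\end{equation}
In particular, for small $a$,
\begin{equation}\label{Qm}
Q_i\ge a^2\quad\Longrightarrow\quad 1\le i<N\ \text{ and }\ m_i^3\ge c\,Q_i,
\end{equation}
because $m_i\le a$ would give $Q_i\le Ca^3$.
\smallskip

\emph{Step 2: proof of (i).} Both $\delta_i/\log x_i$ and $\delta_i/(x_i\log x_i)$ differ from $1$ by at most $\delta_i$. Hence $\ell_i/\log x_i=1+qm_i+O(a)$, that is,
\begin{equation}\label{ficka}
r\,(\mu_a)_r=-\big(1+qm_a+O(a)\big)F_a .
\end{equation}
So $\mu_a$ is bounded in $H^1_{\rm loc}$ and, along a subsequence, it converges locally uniformly to some $\mu$. We sum the first identity in~\eqref{Qapprox} and use the second one, noting that $(r-r_i)m_i\le a$ on the $i$th terrace. We obtain
\[
\frac{2g}3\,r^{3/2}m_a(r)^3=a\sum_{r_j\le r}\sqrt{r_j}\,w_j+O(a)\ \longrightarrow\ \int_0^r\sqrt s\,w(s)\,d(-h)(s),
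\]
uniformly for $r\le L$. Therefore $m_a$ converges locally uniformly to a continuous function. This function is $-h_r$, since $|h_a(r)-h_a(s)-\int_r^sm_a|\le a$. Consequently
\[
\frac{2g}3\big(r^{3/2}m^3\big)_r=\sqrt r\,w\,m,
\]
which gives $P_r=w$ in $\{m>0\}$. As $P$ is continuous and vanishes elsewhere, it is locally Lipschitz and~\eqref{Pprime} holds. Equation~\eqref{fick} follows from~\eqref{ficka}. Since~\eqref{fick} and~\eqref{gt} determine $\mu$, the whole sequence converges.
\smallskip

\emph{Step 3: proof of (ii).} Suppose that $w(\rho)>0$, and choose $\eta>0$ such that $[\rho-2\eta,\rho+2\eta]$ lies in the facet and $w>0$ there. Assume by contradiction that, along a subsequence, some $r_i$ belongs to $[\rho-\eta,\rho+\eta]$. As long as $r_{i+k}\le\rho+2\eta$, formula~\eqref{Qapprox} gives $Q_{i+k}\ge c(k+1)a$. By~\eqref{Qm}, there is a further step, and
\[
r_{i+k+1}-r_{i+k}\le Ca^{2/3}(k+1)^{-1/3}.
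\]
Hence there is a first $n$ with $r_{i+n}>\rho+2\eta$, and $\eta\le C(na)^{2/3}$. This is impossible, because $na\le h_a(\rho-2\eta)-h_a(\rho+2\eta)\to0$.

If $w(\rho)<0$, we move inward instead. We get $Q_{i-k-1}\ge c(k+1)a$ as long as $r_{i-k}\ge\rho-2\eta$, and we reach the same contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thmlimit}}\label{seclimit}

Let $a_k\to0$ be a sequence along which the conclusions of Lemma~\ref{lemcompact} hold. The dissipation is bounded only after integration in time. As is customary for the Mullins--Sekerka problem (see e.g.~\cite{roger}), we use subsequences which depend on $t$. Let $\K(t)$ be the set of the weak limits in $X$ of the subsequences of $F_{a_k}(t)$ along which $D_{a_k}(t)$ is bounded. The following is a classical closure argument.

\begin{lem}\label{lemhull}
For a.e.\ $t$, the set $\K(t)$ is nonempty and $F(t)$ belongs to its closed convex hull.
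\end{lem}

\begin{proof}
By Mazur's lemma, there are finite convex combinations $G_n=\sum_{k\ge n}c_{nk}F_{a_k}$ such that $G_n(t)\to F(t)$ in $X$ for a.e.\ $t$. By~\eqref{energy} and Fatou's lemma, for a.e.\ $t$ there is $M$ such that $\sum_kc_{nk}D_{a_k}(t)\le M$ for infinitely many $n$. We fix such a $t$ and consider only these $n$. Then $\liminf_kD_{a_k}(t)\le M$, and so $\K(t)\ne\emptyset$.

Let $\mathcal L$ be a bounded linear functional with $\mathcal L\ge\kappa$ on $\K(t)$, and let $\Lambda,\ep>0$. For all large $k$ with $D_{a_k}(t)\le\Lambda$ we have $\mathcal LF_{a_k}(t)\ge\kappa-\ep$. The indices with $D_{a_k}(t)>\Lambda$ have total weight at most $M/\Lambda$, and their contribution to $G_n(t)$ has norm at most $M/\sqrt\Lambda$. Letting $n\to\infty$, $\ep\to0$ and $\Lambda\to\infty$, we get $\mathcal LF(t)\ge\kappa$. The Hahn--Banach theorem gives the claim.
\end{proof}

Fix $t$ as in Lemma~\ref{lemhull}. By Proposition~\ref{propstatic}, $h(t,\cdot)$ is $C^1$ and constant near $0$, and each $F^*\in\K(t)$ comes with a potential $\mu^*$. By~\eqref{gt}, all these potentials coincide on the closure of $\{m>0\}$. Choose $\rho$ with $m(\rho)>0$ and call $\mu_\rho$ their common value at $\rho$. Then
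\[
\mu^*(r)=\mu_\rho-\int_\rho^r(1+qm)F^*\,\frac{ds}s .
\]
We define $\mu(t,\cdot)$ by the same formula, with $F(t)$ in place of $F^*$. Thus~\eqref{fick} holds and, by Lemma~\ref{lemhull},
\begin{equation}\label{average}
\mu(t,\cdot)\text{ is a locally uniform limit of convex combinations of the }\mu^* .
\end{equation}
In particular, $\mu=\mu^*$ on the closure of $\{m>0\}$, so~\eqref{gt} and~\eqref{Pprime} hold for $\mu$.

It remains to prove the convergence near $r=0$. The function $H_a(t):=h_a(t,0)$ is nonincreasing. Any compact time interval $I$ of positive length contains times $t_a$ with $D_a(t_a)\le C_0/|I|$. By Proposition~\ref{propstatic}, applied along subsequences, $r_1(t_a)\ge c$ and $H_a(t_a)-H(t_a)\to0$. We use this with $I=[t-\ep,t]$ and $I=[t,t+\ep]$. Since $H$ is continuous, we find that $H_a(t)\to H(t)$ for every $t>0$, and for $t=0$ this holds by~\eqref{data}.

Hence $H$ is nonincreasing, and $H_a\to H$ locally uniformly. The uniform convergence of $h_a$ on $[0,T]\times[0,\infty)$ now follows from the monotonicity in $r$, from~\eqref{holder} and from the bound $h_a\le C_0r^{-2}$. This proves Theorem~\ref{thmlimit}.

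\section{Proof of Theorem~\ref{thmfacet} and Corollary~\ref{coredge}}\label{secfacet}

The alternative in Proposition~\ref{propstatic}(ii) is nonlinear, and it is lost in~\eqref{average}. We therefore derive some linear consequences of it.

\begin{lem}\label{lemfacet}
In the setting of Proposition~\ref{propstatic}, let $(\alpha,\beta)$ be a bounded facet. Then $w(\beta)\ge0$, and $w(\alpha)\le0$ if $\alpha>0$. Set $u(y):=\mu(e^y)$, $b_-:=\log\alpha$ and $b_+:=\log\beta$. There exists $\ep\in(0,(b_+-b_-)/4)$, depending only on $\alpha$, $\beta$, $\mu(\beta)$ and, if $\alpha>0$, on $\mu(\alpha)$, such that:
\begin{itemize}
\item[(i)] if $w(\beta)>0$, then $u(b_+)-2u(b_+-\ep)+u(b_+-2\ep)\ge0$;
\item[(ii)] if $\alpha>0$ and $w(\alpha)<0$, then $u(b_-)-2u(b_-+\ep)+u(b_-+2\ep)\le0$;
\item[(iii)] if $\alpha=0$, then $\int u\,\varphi''\,dy\ge-1$ for all $\varphi\in C^\infty_c(-\infty,b_+)$ with $0\le\varphi(y)\le e^y$.
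\end{itemize}
\end{lem}

\begin{proof}
If $w(\beta)<0$, then $P$ is nonincreasing near $\beta$ by~\eqref{Pprime}. So it vanishes on the right of $\beta$, against the maximality of the facet. In the same way $w(\alpha)\le0$.

Let
\[
Z:=\{y\in(b_-,b_+):\ u(y)=e^{-y}\}.
\]
By Proposition~\ref{propstatic}, $u$ is affine on each component of $(b_-,b_+)\setminus Z$, and it is constant near $-\infty$ if $\alpha=0$. If $Z=\emptyset$, there is nothing more to prove. Otherwise, we observe two facts. First, between two points of $Z$ the function $u$ interpolates $e^{-y}$ linearly, so its Lipschitz constant there does not exceed that of $e^{-y}$. Second,
\begin{equation}\label{convex}
u\ge e^{-y}\ \text{ and $u$ is convex on }[y_1,b_+],\ \text{ for every }y_1\in Z.
\end{equation}
Indeed, the inequality follows from $w(\beta)\ge0$ and the convexity of $e^{-y}$. Then $u$ has a local supporting line at each point of $(y_1,b_+)$, and so it is convex.
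\smallskip

To prove (iii), let $y_1:=\min Z$. Then $u$ is constant on $(-\infty,y_1]$. By~\eqref{convex}, $u''$ is the sum of a nonnegative measure and of a Dirac mass at $y_1$ with weight $-e^{-y_1}$. This gives (iii).
\smallskip

To prove (i), let $y_0:=b_+-2\ep$, with $\ep\le1$. If $Z$ contains a point $y_1\le y_0$, we use~\eqref{convex}. Otherwise $Z$ is a compact subset of $(y_0,b_+)$, and we set $y_*:=\max Z$. On the left of $\min Z$, the slope of $u$ is zero if $\alpha=0$, and it equals
\[
\frac{e^{-\min Z}-\mu(\alpha)}{\min Z-b_-}
\]
if $\alpha>0$. Here the denominator is at least $(b_+-b_-)/2$. Hence $|u'|\le K$ on $[y_0,y_*]$, where $K$ depends only on the quantities listed in the statement. On $[y_0,b_+]$ we can thus write
\[
u(y)=\hat u(y)+s\,(y-y_*)^+,\qquad s:=\frac{\mu(\beta)-e^{-y_*}}{b_+-y_*},
\]
where $\hat u$ is $K$-Lipschitz and constant on $[y_*,b_+]$. For small $\ep$, the numerator of $s$ is at least $\kappa:=w(\beta)/(2\beta)$. The second difference in (i) equals $\min\{y_*-y_0,\,b_+-y_*\}$ for the function $(y-y_*)^+$, and it is at least $-K(y_*-y_0)$ for $\hat u$. So for $u$ it is at least
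\[
\Big(\frac\kappa{2\ep}-K\Big)(y_*-y_0),
\]
which is nonnegative if $\ep$ is small.
\smallskip

To prove (ii), let $y_0:=b_-+2\ep$ and $y_*:=\min Z>b_-$. We may suppose that $y_*<y_0$, since otherwise $u$ is affine on $[b_-,y_0]$. Again $|u'|\le K$ on $[y_*,y_0]$, because an affine piece which meets this interval and ends at $b_+$ has length at least $(b_+-b_-)/2$. On $[b_-,y_0]$ we write $u=\hat u-s\,(y_*-y)^+$, with $\hat u$ constant on $[b_-,y_*]$. For small $\ep$ we have $s\ge\kappa/(y_*-b_-)$, where now $\kappa:=|w(\alpha)|/(2\alpha)$. The same computation gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thmfacet}}

By~\eqref{cont}, for $\varphi\in C^1_c(0,\infty)$ the function $f_\varphi(t):=\int h\,\varphi\,r\,dr$ is locally absolutely continuous, with $f_\varphi'=\int F\varphi_r\,dr$. Let $J$ be an interval with rational endpoints, and let $\varphi\in C^1_c(J)$ satisfy $\int\varphi\,r\,dr=0$. Then $f_\varphi$ vanishes at all times at which $h(t,\cdot)$ is constant on $J$, so $f_\varphi'$ vanishes at almost all such times. Using countably many $\varphi$, we deduce that, for a.e.\ $t$, on each facet there is a constant $v$ such that $F_r=-vr$. By~\eqref{fick}, this means that
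\begin{equation}\label{uyy}
\frac{d^2}{dy^2}\,\mu(t,e^y)=v\,e^{2y}\quad\text{on the facet.}
\end{equation}
Since $F(t)\in X$, we have $F=0$ on an unbounded facet, which proves (iii). For the same reason $F=-vr^2/2$ on the top facet, whose existence was shown in Section~\ref{seclimit}.

If $\varphi\in C_c^1(0,\rho)$ and $\int\varphi\,r\,dr=1$, then $H=f_\varphi$ at all times at which $h(t,\cdot)$ is constant on $(0,\rho)$. Hence $H'=f_\varphi'=v$ at almost all such times. Letting $\rho$ vary among the rationals, we obtain~\eqref{parabola}.

Now we apply Lemma~\ref{lemfacet} to the potentials $\mu^*$ in~\eqref{average}. They all agree with $\mu(t,\cdot)$ at the positive endpoints of a facet, so the number $\ep$ is the same for all of them. By~\eqref{average}, the conclusions of the lemma hold for $\mu(t,\cdot)$ too. Comparing with~\eqref{uyy}, we find that
\[
w(\beta)>0\ \Longrightarrow\ v\ge0,\qquad\quad w(\alpha)<0\ \Longrightarrow\ v\le0 .
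\]
This proves (ii). Since $H'\le0$, it also proves the last two relations in~\eqref{law}. Finally, Lemma~\ref{lemfacet}(iii) gives $H'\int e^{2y}\varphi\,dy\ge-1$. Letting $\varphi\nearrow e^y$ on $(-\infty,\log R)$, we get $H'R^3/3\ge-1$. The proof is complete.

\subsection{Proof of Corollary~\ref{coredge}}

If $w(R)>0$, then $P$ is nondecreasing near $R$ by~\eqref{Pprime}, hence positive just on the right of $R$. So $P=(w(R)+o(1))(r-R)$. If $w(R)=0$, then $w=o((r-R)^{1/2})$, since $w\in H^1_{\rm loc}$, and therefore $P=o((r-R)^{3/2})$. In both cases we conclude by integrating $m=\sqrt{P/(gr)}$.

\section{Proof of Theorem~\ref{thmgf}}\label{secgf}

Suppose by contradiction that $\inf H>0$. Choose $a_n\to0$ such that $|h_{a_n}-h|\le1/n$ on $[0,n]\times[0,\infty)$, and then $t_n\in[0,n]$ such that $D_{a_n}(t_n)\le C_0/n$. By~\eqref{holder} and~\eqref{modulus}, a subsequence of $h_{a_n}(t_n,\cdot)$ converges uniformly to a continuous function which is positive at $0$ and vanishes at infinity.

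Proposition~\ref{propstatic} applies to this sequence with $F=0$, so its limit potential is constant. If $(0,R)$ is the top facet of the limit profile, then $w(R)\ge0$ by Lemma~\ref{lemfacet}, and thus $w>0$ on $(R,\infty)$. By~\eqref{Pprime}, $P$ is nondecreasing, and it is not identically zero. Hence $m\ge cr^{-1/2}$ for large $r$, which is impossible because $m$ is integrable. This proves that $H(t)\to0$.
\medskip

Now let $q=0$ and $h=h^{\rm gf}$ on $[0,T]$. By~\eqref{cont}, $F(t)\in\partial\mathcal E(V(t))$ for a.e.\ $t\in(0,T)$, and $\|F(t)\|_X$ is essentially bounded on $[\tau,T]$ for each $\tau>0$.

We first recover~\eqref{natural}. Fix $t$ and a point $\rho$ with $m(\rho)>0$. Let $\varphi$ be a smooth function with bounded support, equal to $1$ on $[0,\rho]$, such that $\int\varphi\,r\,dr=0$ and $\varphi_r$ is supported in the component of $\{m>0\}$ which contains $\rho$. Then $\Phi(r):=\int_0^r\varphi\,s\,ds$ belongs to $X$, and $\mathcal E$ is differentiable at $V(t)$ in the direction $\Phi$. Therefore
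\[
-\int_0^\infty(r+P)\,\varphi_r\,dr=\int_0^\infty F\,\Phi\,\frac{dr}r=\int_0^\infty r\mu\,\varphi\,dr,
\]
that is, $\int(w-P_r)\varphi\,dr=0$. By~\eqref{gt}, the integrand vanishes on $(\rho,\infty)$, and so
\begin{equation}\label{natint}
\int_0^\rho r\mu\,dr=\rho+P(\rho)\qquad\text{whenever }m(\rho)>0 .
\end{equation}
Letting $\rho\to R$ and using~\eqref{parabola}, we obtain~\eqref{natural}.

By~\eqref{natural} and the first inequality in~\eqref{law},
\[
R\mu(R)\ge2-\frac38>1 .
\]
The last relation in~\eqref{law} then forces $H'=0$ a.e.\ in $(0,T)$.

It remains to check that $H$ is absolutely continuous on $[\tau,T]$. Since $H(T)>0$, by~\eqref{holder} there are $0<\rho_1<\rho_2$ with $h(t,\rho_1)>h(t,\rho_2)$ for all $t\le T$. For a.e.\ $t\in[\tau,T]$, the mean value theorem gives $\rho\in(\rho_1,\rho_2)$ with $0<m(\rho)\le C$. We have $|\mu(r)-\mu(\rho)|\le C|\log(r/\rho)|^{1/2}$, so~\eqref{natint} implies that $\mu(\rho)\le C$. Then
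\[
\frac1R\le\mu(R)\le C+C|\log(R/\rho)|^{1/2},
\]
and thus $R\ge c$. By continuity, $h(t,\cdot)$ is constant on $[0,c]$ for all $t\in[\tau,T]$. Hence $H$ coincides on $[\tau,T]$ with one of the absolutely continuous functions $f_\varphi$ of Section~\ref{secfacet}. Letting $\tau\to0$, we conclude that $H$ is constant on $[0,T]$.

The last claim of the theorem follows, since $H(0)>0$ and $H(t)\to0$.

\section{Proof of Theorems~\ref{thmpinned} and~\ref{thmunique}}\label{secuniq}

In this section $q=0$. Let $h$ and $\tilde h$ have the properties listed in Theorems~\ref{thmlimit} and~\ref{thmfacet}, with the same initial datum. Suppose that their sloped regions are bounded intervals $(R,B)$ and $(\tilde R,\tilde B)$. We set
\[
W:=V-\tilde V,\quad z:=h-\tilde h,\quad n:=m-\tilde m,\quad \omega:=w-\tilde w,\quad \sigma:=gr(m+\tilde m).
\]
Then $W_r=rz$, $z_r=-n$ and $P-\tilde P=\sigma n$. The two volumes are equal, so $W(t,\cdot)$ has bounded support. By~\eqref{cont}, \eqref{fick} and~\eqref{Pprime},
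\begin{equation}\label{Hminus}
\frac12\frac d{dt}\|W\|_X^2=-\int\omega z\,dr=-\int\sigma n^2\,dr+I_{\rm top}+I_{\rm bot},
\end{equation}
where
\[
I_{\rm top}:=-\int_0^Rwz\,dr+\int_0^{\tilde R}\tilde wz\,dr,\qquad
I_{\rm bot}:=\int_B^\infty w\tilde h\,dr+\int_{\tilde B}^\infty\tilde wh\,dr .
\]
If $w,\tilde w\le0$ between $B$ and $\tilde B$, then $I_{\rm bot}\le0$. If $H=\tilde H$ and $w,\tilde w\ge0$ between $R$ and $\tilde R$, then $I_{\rm top}\le0$.

\subsection{Proof of Theorem~\ref{thmpinned}}

Let $d_i:=a\min\{i,N-i\}$. We need the following estimate, which is proved in the Appendix.

\begin{prop}\label{propD}
Suppose that, at some time and for all $i$,
\begin{equation}\label{nondeg}
c\le r_i\le C,\qquad aN+|\mu_i|+D_a\le C,\qquad c\,d_i\le m_i^3\le C .
\end{equation}
Then, at that time, $\dot D_a\le C'$, where $C'$ depends only on $c$, $C$ and $g$.
\end{prop}

Let $\Lambda:=1+\sup_aD_a(0)$, and let $\eta>0$ be small. By Proposition~\ref{propstatic}, $R_0>0$. Let $\tau_a$ be the first time at which one of the inequalities
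\[
D_a<\Lambda,\qquad|r_1-R_0|<\eta,\qquad|r_N-B_0|<\eta
\]
fails. No step collapses before $\tau_a$. We claim that there exist $T,c,C>0$ such that, for small $a$ and $t<\min\{\tau_a,T\}$, the bounds~\eqref{nondeg} hold, together with
\begin{equation}\label{boot}
\begin{gathered}
|r_1-R_0|+|r_N-B_0|\le\eta/2,\qquad m_a\ge c\ \text{ on }[R_0+\eta,B_0-\eta],\\
r\mu_a-1\ge c\ \text{ if }|r-R_0|\le\eta,\qquad r\mu_a-1\le-c\ \text{ if }|r-B_0|\le\eta .
\end{gathered}
\end{equation}

Arguing by contradiction, it is enough to take arbitrary sequences $a\to0$ and $t_a\to0$ with $t_a<\tau_a$, and to prove these bounds at time $t_a$ along a subsequence. By the proof of Lemma~\ref{lemcompact}, $h_a(t_a,\cdot)\to h_0$, so Proposition~\ref{propstatic} applies to a subsequence. By~\eqref{gt}, the values $w(R_0)>0$ and $w(B_0)<0$ of its limit are determined by $h_0$. Moreover $|\mu(r)-\mu(s)|^2\le\Lambda|\log(r/s)|$. This gives the second line of~\eqref{boot}, if $\eta$ is small in terms of $h_0$ and $\Lambda$.

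Next, Proposition~\ref{propstatic}(ii) shows that $r_1\to R_0$ and $r_N\to B_0$. Proposition~\ref{propstatic}(i) gives the lower bound on $m_a$ in~\eqref{boot} and the upper bounds in~\eqref{nondeg}. Summing~\eqref{Qapprox} from the two ends, we find $Q_i\ge c\,d_i$ when $r_i\le R_0+\eta$ or $r_i\ge B_0-\eta$. By~\eqref{Qm}, this completes the proof of the claim.

By the claim and Proposition~\ref{propD}, after decreasing $T$ we have $\tau_a\ge T$ for all small $a$. Thus no step collapses in $[0,T]$.

Let $h$ be any limit. On $[0,T]$ we have $H\equiv h_0(0)$. By~\eqref{nondeg} and Proposition~\ref{propstatic}, $m^3\ge c\min\{h,H-h\}$, so $\{m>0\}$ is an interval $(R,B)$. By~\eqref{boot}, $|R-R_0|\le\eta$ and $|B-B_0|\le\eta$. By~\eqref{boot} and~\eqref{average}, $w\ge0$ for $|r-R_0|\le\eta$ and $w\le0$ for $|r-B_0|\le\eta$. Hence, for any two limits, the right hand side of~\eqref{Hminus} is nonpositive. So they coincide on $[0,T]$, and the theorem follows.

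\begin{rem}\label{remdata}
Data as in Theorem~\ref{thmpinned} can be obtained as follows. Take $a=1/N$ and $r_1=R_0>0$, and define $r_{i+1}$ recursively by requiring that $Q_i=ia(1-ia)$. By~\eqref{Qexact}, $\delta_i\le Ca^{2/3}$, $m_i\le C$ and
\[
2\big(\sqrt{r_{i+1}}-\sqrt{r_i}\big)=(1+o(1))\,a\,\Big(\frac{2g}{3Q_i}\Big)^{1/3}.
\]
So the radii and the energy are bounded, and the profiles converge. By~\eqref{Qrec}, $\sqrt{r_i}\,w_i=1-2ia+O(a)$. Hence $|\mu_{i+1}-\mu_i|\le C(r_{i+1}-r_i)$, the dissipation is bounded, and in the limit $w(R_0)>0>w(B_0)$.
\end{rem}

\subsection{Proof of Theorem~\ref{thmunique}}

When the facet descends, $I_{\rm top}$ has no sign, and we combine~\eqref{Hminus} with a local $L^2$ estimate. It suffices to show that two regular solutions which agree at time $t_0$ also agree on a short interval $[t_0,t_0+\tau]$. Below, $o(1)$ denotes quantities which tend to zero with $\tau$. We set
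\[
R_*:=R(t_0),\qquad\gamma:=m_r(t_0,R_*)>0,\qquad\zeta:=H-\tilde H,\qquad d:=|R-\tilde R| .
\]
We fix $R_*<\rho_1<\rho_2<B(t_0)$ and a smooth function $0\le\chi\le1$ which equals $1$ on $[0,\rho_1]$ and $0$ on $[\rho_2,\infty)$.
\smallskip

\emph{Step 1: the $H^{-1}$ estimate.} By continuity, $I_{\rm bot}\le0$ for small $\tau$. By~\eqref{parabola} and $R\mu(R)=1$, the function $H'$ is continuous and
\[
-\int_0^Rw\,dr=\frac R2+\frac{H'R^4}{16}.
\]
We have $z=\zeta$ on the smaller facet, and $z=\zeta+O(d^2)$ between $R$ and $\tilde R$. Hence $I_{\rm top}=\zeta\zeta'R^4/16+O(|\zeta|d+d^3)$, and~\eqref{Hminus} gives
\begin{equation}\label{est1}
\frac d{dt}\Big(\frac12\|W\|_X^2-\frac{\zeta^2R^4}{32}\Big)\le-\int\sigma n^2\,dr+C(\zeta^2+d^2).
\end{equation}

\emph{Step 2: the $L^2$ estimate.} Let $Y:=\frac12\int\chi^4z^2\,r\,dr$. By~\eqref{cont} and~\eqref{fick}, after mollifying in $r$,
\[
Y'=-\int r\,(\mu-\tilde\mu)_r\,(\chi^4z)_r\,dr .
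\]
By symmetry, we may suppose that $\tilde R\le R$ at the time considered. The integrand vanishes on $(0,\tilde R)$. On $(\tilde R,R)$ we have $(\mu-\tilde\mu)_r=o(1)$ and $|z_r|\le Cd$, so this interval contributes $o(1)d^2$. On $(R,\rho_2)$ we integrate by parts and use that $\omega=(\sigma n)_r$. We obtain
\[
Y'=o(1)d^2+\omega(R)\,z_r(R)+\int_R^{\rho_2}(\sigma n_r+\sigma_rn)(-\chi^4n_r+e)\,dr,
\]
where $|e|\le C(\chi^3|n|+\chi^2|z|)$. At $r=R$ we have
\[
z_r=-n=(\gamma+o(1))\,d,\qquad\omega=-(2gR_*\gamma^2+o(1))\,d,\qquad\sigma_r=2gR_*\gamma+o(1).
\]
So the boundary term is $-(2gR_*\gamma^3+o(1))d^2$, while
\[
-\int_R^{\rho_2}\chi^4\sigma_r\,n\,n_r\,dr=(gR_*\gamma^3+o(1))\,d^2+\frac12\int_R^{\rho_2}(\chi^4\sigma_r)_r\,n^2\,dr .
\]
By Young's inequality, for small $\tau$,
\begin{equation}\label{est2pre}
Y'\le-c\,d^2-\frac12\int_R^{\rho_2}\chi^4\sigma n_r^2\,dr+C\int_R^{\rho_2}(\chi^2n^2+z^2)\,dr .
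\end{equation}

We now absorb the term $\chi^2n^2$, using that $\sigma\ge c(r-R)$ on $(R,\rho_2)$. For small $\eta>0$, the Cauchy--Schwarz inequality gives
\[
\int_R^{R+\eta}n^2\,dr\le C\eta\int_R^{R+2\eta}(r-R)\,n_r^2\,dr+2\int_{R+\eta}^{R+2\eta}n^2\,dr .
\]
Let $0\le\bar\chi\le\chi$ be smooth, vanish for $r\le R+\eta/2$ and equal $\chi$ for $r\ge R+\eta$. From $\int\bar\chi^2n^2=\int z\,(\bar\chi^2n)_r$ and Young's inequality we get
\[
\int\bar\chi^2n^2\,dr\le\eta\int_R^{\rho_2}\chi^4\sigma n_r^2\,dr+C_\eta\int_R^{\rho_2}z^2\,dr .
\]
Choosing $\eta$ small, we deduce from~\eqref{est2pre} that
\begin{equation}\label{est2}
Y'\le-c\,d^2+C\int_0^{\rho_2}z^2\,dr .
\end{equation}

\emph{Step 3: conclusion.} Since $z=\zeta$ on $(0,R_*/2)$, we have $\zeta^2+\int_0^{\rho_1}z^2\,dr\le CY$. On $[\rho_1,\rho_2]$ we have $\sigma\ge c$, $z=W_r/r$ and $z_r=-n$. So, by interpolation, for every $\ep>0$,
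\[
\int_{\rho_1}^{\rho_2}z^2\,dr\le\ep\int\sigma n^2\,dr+C_\ep\|W\|_X^2 .
\]
For large $K$, the function
\[
G:=\frac12\|W\|_X^2-\frac{\zeta^2R^4}{32}+KY
\]
is at least $\frac12\|W\|_X^2+Y$. We add $K$ times~\eqref{est2} to~\eqref{est1}, with $K$ so large that the terms in $d^2$ are absorbed, and then we take $\ep$ small. We find that $G'\le CG$. Since $G(t_0)=0$, the two solutions agree on $[t_0,t_0+\tau]$, as desired.

\section*{Appendix. Proof of Proposition~\ref{propD}}

Set $\xi_i:=\dot r_i$ and $f_i:=r_i\xi_i=(F_{i-1}-F_i)/a$, and
\[
\|f\|^2:=a\sum_if_i^2,\qquad\|F\|^2:=a\sum_iF_i^2,\qquad S^2:=\frac1a\sum_{i=1}^{N-1}d_i^{4/3}(f_{i+1}-f_i)^2 .
\]
We differentiate $D_a=\sum(\mu_i-\mu_{i+1})^2/\ell_i$ and sum by parts. Using the identity $ar_i\dot\mu_i=(\nabla^2E_a\,\xi)_i-a\mu_i\xi_i$, we obtain
\[
\dot D_a=-2\,\nabla^2E_a[\xi,\xi]+a\sum_i\xi_i^2\,(2\mu_i-F_i-F_{i-1}).
\]
The factor $2rs/(r+s)$ in $U$ is smooth and positive in the range of radii considered. Hence, by Young's inequality,
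\[
a^3\,\nabla^2U(r_i,r_{i+1})[\xi,\xi]\ge\frac ca\,m_i^4(\xi_{i+1}-\xi_i)^2-Ca\,m_i^2(\xi_i^2+\xi_{i+1}^2).
\]
Since $f_{i+1}-f_i=r_{i+1}(\xi_{i+1}-\xi_i)+a\xi_i/m_i$, it follows from~\eqref{nondeg} that
\[
\dot D_a\le-cS^2+C\big(1+\max_i|F_i|\big)\|f\|^2 .
\]
We have $\ell_i\ge ca$, so $\|F\|^2\le CD_a\le C$. Also, $\max_iF_i^2\le2\|F\|\,\|f\|$, because $F_0=0$. Therefore
\begin{equation}\tag{A.1}\label{A1}
\dot D_a\le-cS^2+C(1+\|f\|)^{5/2}.
\end{equation}

We claim that
\begin{equation}\tag{A.2}\label{A2}
\|f\|\le C\big(\lambda^{1/3}S+\lambda^{-1}\|F\|\big)\qquad\text{for every }\lambda>0.
\end{equation}
For $\lambda\le a$ this follows from $\|f\|\le2\|F\|/a$. Otherwise, let $p:=\lceil\lambda/a\rceil$. For each $k\ge1$ with $(2k+2)p\le N$, choose an index $j_k\in[2kp,(2k+1)p)$ at which $|F_j|$ is smallest. Add to this list $0$ as the first index and $N$ as the last one. The blocks $(j_k,j_{k+1}]$ have at most $4p$ elements. They have at least $p$ elements, unless there is only one block.

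The mean of $f$ on a block is $(F_{j_k}-F_{j_{k+1}})/(a(j_{k+1}-j_k))$, and $F_0=F_N=0$. By the choice of the $j_k$, the block means thus contribute at most $C\|F\|^2/\lambda^2$ to $\|f\|^2$. By the discrete Hardy inequality, applied on the two halves of each block, the deviations from the means contribute at most
\[
\frac Ca\sum_k\ \sum_{j_k<i<j_{k+1}}e_i^2\,(f_{i+1}-f_i)^2,\qquad e_i:=a\min\{i-j_k,\,j_{k+1}-i\}.
\]
Since $e_i\le\min\{d_i,C\lambda\}$, this is at most $C\lambda^{2/3}S^2$, and~\eqref{A2} is proved.

With $\lambda=(1+S)^{-3/4}$ we get $\|f\|\le C(1+S)^{3/4}$. Then~\eqref{A1} becomes
\[
\dot D_a\le-cS^2+C(1+S)^{15/8},
\]
and the right hand side is bounded above. This proves the proposition.

\end{document}
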